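\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ty}[2]{\mathtt{#1}_{#2}}

\title[Kazhdan constants by hand]{Kazhdan constants for Chevalley groups\\ of large rank, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

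\begin{document}

\begin{abstract}
We give a short computer-free proof of the lower bounds of Kaluba and Kielak for Kazhdan constants of Chevalley groups over the integers, for all irreducible root systems outside an explicit finite list. The proof rests on one sum-of-squares decomposition in a Heisenberg group, and it improves the bounds in large rank. The list consists of $37$ systems of rank at most $12$; for these we do not recover the bounds.
\end{abstract}

\maketitle

\section{Introduction}

Property $T$ goes back to Kazhdan \cite{Kaz}. For a group $G$ with a finite generating set $S$, it says that the \emph{Kazhdan constant}
\[
\kappa(G,S)=\inf_{\pi,v}\,\max_{s\in S}\|\pi(s)v-v\|
\]
is positive. Here $\pi$ runs over the unitary representations without non-zero invariant vectors, and $v$ over their unit vectors.

Chevalley groups over $\Z$ of irreducible type and rank at least $2$ were known to have property $T$ long before anybody could estimate $\kappa$. For $\SL_n(\Z)$ with the elementary matrices, the work of Burger \cite{Bur} and Shalom \cite{Sha} led to Kassabov's bound $\kappa\geqslant(42\sqrt n+860)^{-1}$ \cite{Kas}. Its order of magnitude is correct, since \.Zuk observed that $\kappa\leqslant\sqrt{2/n}$. Ershov, Jaikin-Zapirain and Kassabov \cite{EJK} found the order of magnitude in the other types.

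Much larger constants came from Ozawa's characterisation of property $T$ by sums of squares \cite{Oz16}, which Netzer and Thom \cite{NT} turned into a semidefinite program. Kaluba, Kielak and Nowak \cite{KKN} showed that one computation can serve all the groups $\SL_n(\Z)$. Kaluba and Kielak \cite[Theorem~A]{KK} then gave a numerical bound for every irreducible root system of rank at least $2$. Their proof uses several computer-generated certificates, validated in interval arithmetic.

\medskip

The aim of this paper is to replace the certificates by a calculation that can be read line by line. Set
\[
\lambda_{10}=2.3,\qquad \lambda_{11}=3,\qquad \lambda_n=\frac{5n-46}{4}\ \text{ for } n\geqslant12,
\]
and
\[
\mu_n=\frac{\lambda_n}{n(n-1)}.
\]

\begin{thmx}\label{main}
Let $n\geqslant10$, let $G$ be an elementary Chevalley group over $\Z$ of type $\Omega$, and let $S$ be its set of Steinberg generators.
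\begin{enumerate}
\item If $\Omega$ is $\ty{A}{n-1}$ or $\ty{D}{n}$, then $\kappa(G,S)^2\geqslant\mu_n$.
\item If $\Omega$ is $\ty{B}{n}$ or $\ty{C}{n}$, then $\kappa(G,S)^2\geqslant\mu_n/2$.
\end{enumerate}
\end{thmx}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{@{}lccl@{}}\toprule
type & here & in \cite{KK} & recovered for\\\midrule
$\ty{A}{n-1}$ & $\mu_n$ & $\frac{0.5\,(n-2)}{n(n-1)}$ & $n\geqslant14$\\
$\ty{D}{n}$ & $\mu_n$ & $\frac{0.273954\,(n-2)}{n(n-1)}$ & $n\geqslant10$\\
$\ty{B}{n},\ \ty{C}{n}$ & $\mu_n/2$ & $\frac{\max\{1.2086965,\ 0.1224675\,(n-1)\}}{n^2}$ & $n\geqslant10$\\\bottomrule
\addlinespace
\end{tabular}
\caption{Lower bounds for $\kappa^2$. As $n\to\infty$, the new bounds are larger by factors of about $2.5$, $4.6$ and $5.1$, respectively.}
\label{table}
\end{table}

\begin{corx}\label{cor}
The bounds of \cite[Theorem~A]{KK} hold for every irreducible root system of rank at least $10$ other than $\ty{A}{10}$, $\ty{A}{11}$ and $\ty{A}{12}$.
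\end{corx}

\emph{This falls short of the full theorem of Kaluba and Kielak.} We do not recover their constants in ranks $2$ to $9$, which include all exceptional types, nor in the three types just named. In the range of Corollary~\ref{cor}, on the other hand, the proof uses only the Steinberg relations and the spectral theorem. It quotes no computation and no earlier result on property $T$.

The argument has three steps. First we prove an inequality in the group ring of a Heisenberg group, by Lagrange's identity and completing a square. Summing it over the roots gives types $\mathtt A$ and $\mathtt D$. A short Hilbert space argument then passes from $\ty{D}{n}$ to $\ty{B}{n}$ and $\ty{C}{n}$, so that no positivity statement for $\operatorname{Sp}_4(\Z)$ or $\operatorname{Sp}_6(\Z)$ is needed.

\subsection*{Related work}

The decomposition $\Delta^2=\Sq+\Adj+\Op$, and the idea of letting $\Op$ compensate for $\Adj$, come from \cite{KKN}. Averaging over subsystems is the organising principle of both \cite{KKN} and \cite{KK}.

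The closest predecessor of our method is Ozawa's paper \cite{Oz24}. He reduces an inequality for $\Adj$ and $\Op$ to one in a higher-dimensional Heisenberg group, and proves it without a computer by estimating almost Mathieu operators. His result concerns rings without unit and large $n$, with constants that are not made explicit. Lemma~\ref{pair}(2) below is a form of an identity in \cite[Section~4]{Oz24}. A link between the semidefinite program for $\SL_n(\Z)$ and Harper's operator also appears in Nitsche's work \cite{Ni}. Our addition is the explicit decomposition in Proposition~\ref{heis}, whose constant grows linearly with the dimension of the Heisenberg group.

Sauer and Schesler \cite{SS}, extending a recent argument of Nitsche for $\Aut(F_n)$, give computer-free proofs of property $T$ for several families in sufficiently large rank, including $\SL_n(\Z)$. They argue by contradiction in an ultralimit. The relation behind our Lemma~\ref{coset} resembles what they call the absorption property.

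\section{Heisenberg groups and sums of Hermitian squares}

\subsection{Ozawa's criterion}

For a group $G$, let $*$ be the linear involution of $\R G$ that inverts group elements. We write $|\xi|^2=\xi^*\xi$, and we write $\eta\geqslant\zeta$ if $\eta-\zeta$ is a finite sum of elements of the form $|\xi|^2$. For $g\in G$ put
\[
\Delta_g=|1-g|^2=2-g-g^{-1}.
\]
We need only the easy direction of the criterion of \cite{Oz16}. Representations will be omitted from the notation.

\begin{lem}\label{easy}
Let $K\leqslant G$ be generated by $g_1,\dots,g_r$, and let $\Delta=\sum_i\Delta_{g_i}$. Suppose that $\Delta^2\geqslant\lambda\Delta$ for some $\lambda>0$. Then every vector $v$ in a unitary representation of $G$ satisfies
\[
\sum_i\|g_iv-v\|^2\geqslant\lambda\|v-Pv\|^2,
\]
where $P$ is the orthogonal projection onto the $K$-invariant vectors.
\end{lem}

\begin{proof}
The left-hand side is $\langle\Delta v,v\rangle$. Thus $\Delta$ acts as a positive operator whose kernel is the image of $P$. By hypothesis its spectrum misses $(0,\lambda)$.
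\end{proof}

\subsection{One Heisenberg pair}

Let $x,y,z\in G$ satisfy $xy=zyx$, with $z$ commuting with $x$ and $y$. Write $X=\Delta_x$, $Y=\Delta_y$ and $Z=\Delta_z$. For signs $\epsilon,\delta\in\{\pm1\}$ put
\[
a=1-x^\epsilon,\qquad b=1-y^\delta,\qquad c=1-z^{\epsilon\delta},
\]
and let $\E$ denote the average over the four choices of signs. Note that $|a|^2=X$, $|b|^2=Y$ and $|c|^2=Z$, whatever the signs.

\begin{lem}\label{pair}
The following identities hold in $\R G$.
\begin{enumerate}
\item $|ab-ba|^2=Z$.
\item $\E|ab|^2=Z-\frac12ZX+\frac12(XY+YX)$.
\item $\E\big(c^*ab+(ab)^*c\big)=-Z+\frac12Z(X+Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $x^\epsilon y^\delta=z^{\epsilon\delta}y^\delta x^\epsilon$. Hence $ab-ba=-c\,y^\delta x^\epsilon$, which gives (1).

For (2), expand
\[
|ab|^2=b^*Xb=X+y^{-\delta}Xy^\delta-y^{-\delta}X-Xy^\delta .
\]
Since $y^{-\delta}x^{\pm1}y^\delta=z^{\pm\delta}x^{\pm1}$, the second term has average
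\[
2-(1-\tfrac12Z)(2-X)=X+Z-\tfrac12ZX.
\]
As $\E y^{\pm\delta}=1-\frac12Y$, the last two terms contribute $-2X+\frac12(XY+YX)$.

For (3), write
\[
c^*ab=c^*(1-x^\epsilon-y^\delta)+(x^\epsilon y^\delta-y^\delta x^\epsilon).
\]
Averaging $c^*$ over either one of the signs gives $\frac12Z$. Therefore
\[
\E(c^*ab)=\tfrac12Z\big(-1+\tfrac12X+\tfrac12Y\big)+\tfrac14(XY-YX).
\]
Adding the adjoint cancels the last term.
\end{proof}

The triple $(y,x,z^{-1})$ satisfies the same hypotheses. So (2) and (3) remain true after exchanging $a$ with $b$, $X$ with $Y$, and $c$ with $c^*$.

\subsection{Many Heisenberg pairs}

\begin{dfn}
A \emph{Heisenberg system} of size $m$ in $G$ consists of elements $x_1,\dots,x_m$, $y_1,\dots,y_m$ and $z$ such that $x_ky_k=zy_kx_k$ for every $k$, and all other pairs of these elements commute. With $X_k=\Delta_{x_k}$, $Y_k=\Delta_{y_k}$ and $Z=\Delta_z$, we set
\[
\mathcal A=\sum_k\big(X_kY_k+Y_kX_k+ZX_k+ZY_k\big),\qquad
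\mathcal O=\sum_{k\neq l}X_kY_l .
\]
\end{dfn}

The next statement carries a parameter $s$. Only $s=1$ is needed for $n\geqslant12$ in Theorem~\ref{main}.

\begin{prop}\label{heis}
For every Heisenberg system of size $m$ and every $s\geqslant\frac12$,
\[
s\mathcal A+\mathcal O\geqslant\Big(\frac{(6s-1)m}{4}-9s^2\Big)Z.
\]
\end{prop}

\begin{proof}
Define $a_k$, $b_k$ and $c$ as above, using the same signs for all $k$. Put
\[
L=\sum_k(X_k+Y_k),\qquad
N=\frac12\sum_k\E\big(|a_kb_k|^2+|b_ka_k|^2\big).
\]
By Lemma~\ref{pair}(2) and its mirror image,
\begin{equation}\label{one}
\mathcal A=2N-2mZ+\tfrac32ZL.
\end{equation}
By Lemma~\ref{pair}(1) and the parallelogram law,
\begin{equation}\label{two}
N=\frac m4Z+\frac14\sum_k\E|a_kb_k+b_ka_k|^2\geqslant\frac m4Z.
\end{equation}

For $k\neq l$, the commutation relations give
\[
|a_k^*b_l|^2=X_kY_l
\qquad\text{and}\qquad
(a_k^*b_l)^*(a_l^*b_k)=(a_lb_l)^*(a_kb_k).
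\]
Hence Lagrange's identity holds in the form
\[
\mathcal O+\sum_k|a_kb_k|^2=\Big|\sum_ka_kb_k\Big|^2+\sum_{k<l}|a_k^*b_l-a_l^*b_k|^2 .
\]
We discard the last sum and complete the remaining square. By Lemma~\ref{pair}(3),
\[
0\leqslant\E\Big|\sum_ka_kb_k+3sc\Big|^2
=\E\Big|\sum_ka_kb_k\Big|^2-3smZ+\tfrac32sZL+9s^2Z .
\]
Consequently
\[
\mathcal O+\sum_k\E|a_kb_k|^2\geqslant3smZ-\tfrac32sZL-9s^2Z.
\]
The system $(y_k,x_k,z^{-1})$ gives the same inequality with $b_ka_k$ in place of $a_kb_k$. The mean of the two is
\begin{equation}\label{three}
\mathcal O+N\geqslant3smZ-\tfrac32sZL-9s^2Z.
\end{equation}
Now combine \eqref{one}, \eqref{two} and \eqref{three}. The terms $ZL$ cancel, and we obtain
\begin{align*}
s\mathcal A+\mathcal O
&=(2s-1)N+(\mathcal O+N)-2smZ+\tfrac32sZL\\
&\geqslant\frac{(2s-1)m}{4}Z+smZ-9s^2Z.\qedhere
\end{align*}
\end{proof}

\section{Chevalley groups}

An elementary Chevalley group $G$ over $\Z$ of type $\Omega$ is generated by the \emph{Steinberg generators} $x_\alpha(\pm1)$, $\alpha\in\Omega$. We abbreviate $x_\alpha=x_\alpha(1)$ and $\Delta_\alpha=\Delta_{x_\alpha}$; then $x_\alpha(t)=x_\alpha^t$ for $t\in\Z$. Let $[g,h]=ghg^{-1}h^{-1}$.

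We use the following standard relations; see \cite[Section~3]{St}, and \cite[Theorem~5.2.2]{Ca} for the constants. The signs depend only on $\alpha$ and $\beta$.
\begin{enumerate}
\item[(R1)] If $\alpha+\beta\notin\Omega\cup\{0\}$, then $x_\alpha$ and $x_\beta$ commute.
\item[(R2)] If $\alpha+\beta$ is the only root of the form $i\alpha+j\beta$ with $i,j\geqslant1$, then $[x_\alpha,x_\beta]=x_{\alpha+\beta}^{\pm(r+1)}$, where $r$ is maximal with $\beta-r\alpha\in\Omega$.
\item[(R3)] If $\alpha$ is long, $\beta$ is short, and they form a base of a subsystem of type $\ty{B}{2}$, then $[x_\alpha^t,x_\beta^u]=x_{\alpha+\beta}^{\pm tu}\,x_{\alpha+2\beta}^{\pm tu^2}$.
\item[(R4)] The element $x_\alpha x_{-\alpha}^{-1}x_\alpha$ conjugates $x_\beta$ to $x_\gamma^{\pm1}$, where $\gamma$ is the reflection of $\beta$ in $\alpha^\perp$.
\end{enumerate}

From now on $n\geqslant10$, and $\Omega$ is one of $\ty{A}{n-1}$, $\ty{B}{n}$, $\ty{C}{n}$, $\ty{D}{n}$, realised in $\R^n$ in the usual way. Put
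\[
\Phi=\{e_i-e_j:i\neq j\},\qquad d=1
\]
in type $\mathtt A$, and
\[
\Phi=\{\pm e_i\pm e_j:i\neq j\},\qquad d=2
\]
in the other types. Thus $|\Phi|=dn(n-1)$. Let $K=\langle x_\alpha:\alpha\in\Phi\rangle$ and $\Delta=\sum_{\alpha\in\Phi}\Delta_\alpha$.

\subsection{Simply laced types}

In types $\mathtt A$ and $\mathtt D$ we have $\Phi=\Omega$ and $K=G$. We nevertheless prove the following for all four types, for use in the next subsection.

\begin{thm}\label{gap}
We have $\Delta^2\geqslant d\lambda_n\Delta$. Consequently, every vector $v$ in a unitary representation of $G$ satisfies
\begin{equation}\label{poincare}
\frac1{|\Phi|}\sum_{\alpha\in\Phi}\|x_\alpha v-v\|^2\geqslant\mu_n\|v-Pv\|^2,
\end{equation}
where $P$ is the orthogonal projection onto the $K$-invariant vectors.
\end{thm}

\begin{proof}
For a two-element subset $p\subset\{1,\dots,n\}$, let $D_p$ be the sum of the elements $\Delta_\alpha$ over the $2d$ roots $\alpha\in\Phi$ with support $p$. Then $\Delta^2=\Sq+\Adj+\Op$, where
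\[
\Sq=\sum_pD_p^2,\qquad
\Adj=\sum_{|p\cap q|=1}D_pD_q,\qquad
\Op=\sum_{p\cap q=\emptyset}D_pD_q,
\]
and the last two sums are over ordered pairs. Fix $s\in[\frac12,1]$ and put $c_s=\frac14(6s-1)(n-2)-9s^2$. We claim that
\begin{equation}\label{adjop}
s\Adj+\Op\geqslant dc_s\Delta .
\end{equation}

Suppose first that $\Omega=\ty{A}{n-1}$, and write $x_{ij}$ and $\Delta_{ij}$ for the elements attached to $e_i-e_j$. Fix $i\neq j$. By (R1) and (R2), the elements
\[
z=x_{ij},\qquad x_k=x_{ik},\qquad y_k=x_{kj}^{\pm1}\qquad(k\neq i,j)
\]
form a Heisenberg system of size $n-2$ for a suitable choice of the signs. The signs do not affect $Y_k$. Summing over all ordered pairs $(i,j)$, we find
\begin{align*}
\sum\mathcal A&=\sum_{i,j,k\text{ distinct}}\big(\Delta_{ik}\Delta_{kj}+\Delta_{kj}\Delta_{ik}+\Delta_{ij}\Delta_{ik}+\Delta_{ij}\Delta_{kj}\big)=\Adj,\\
\sum\mathcal O&=\sum_{i,j,k,l\text{ distinct}}\Delta_{ik}\Delta_{lj}=\Op,
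\end{align*}
and $\sum Z=\Delta$. So \eqref{adjop} follows from Proposition~\ref{heis}.

In the other types, take $\sigma\in\{\pm1\}^n$. The roots of $\Omega$ orthogonal to $\sigma$ are exactly the vectors $\sigma_ie_i-\sigma_je_j$ with $i\neq j$. They form a system of type $\ty{A}{n-1}$ cut out by a hyperplane, so (R1) and (R2) give the same relations among their generators as above. Hence \eqref{adjop} holds for this subsystem with $d=1$.

Now average over $\sigma$. A root $\pm e_i\pm e_j$ is orthogonal to $\sigma$ with probability $\frac12$, and this event depends only on $\sigma_i\sigma_j$. Two roots with different supports give independent events. The average is therefore $\frac14(s\Adj+\Op)\geqslant\frac12c_s\Delta$, and the claim is proved.

Next put $D_i=\sum_{p\ni i}D_p$. Since $\sum_iD_i=2\Delta$, we have
\[
2\Sq+\Adj-\frac4n\Delta^2=\sum_i\Big(D_i-\frac2n\Delta\Big)^2\geqslant0.
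\]
Together with $\Sq\geqslant0$ and \eqref{adjop}, this gives
\begin{align*}
\Delta^2&=(2s-1)\Sq+(1-s)(2\Sq+\Adj)+(s\Adj+\Op)\\
&\geqslant\frac{4(1-s)}n\Delta^2+dc_s\Delta .
\end{align*}
For $s=1$ this reads $\Delta^2\geqslant\frac14d(5n-46)\Delta$, which settles $n\geqslant12$. For $s=\frac23$ it reads
\[
\Delta^2\geqslant d\,\frac{3n(3n-22)}{4(3n-4)}\,\Delta .
\]
The fraction equals $\frac{30}{13}>2.3$ for $n=10$ and $\frac{363}{116}>3$ for $n=11$. Finally, \eqref{poincare} follows from Lemma~\ref{easy}.
\end{proof}

In types $\mathtt A$ and $\mathtt D$, a representation without non-zero $G$-invariant vectors has $P=0$. Hence \eqref{poincare} proves Theorem~\ref{main}(1).

\subsection{Types with double bonds}

Let $\Omega$ be $\ty{B}{n}$ or $\ty{C}{n}$. The roots outside $\Phi$ are $\pm\beta_1,\dots,\pm\beta_n$, where $\beta_i=e_i$ or $\beta_i=2e_i$, respectively. Put $y_i=x_{\beta_i}$. By (R4), applied with $\alpha=e_i+e_j$, the group $G$ is generated by $K$ and the elements $y_i$.

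For $I\subseteq\{1,\dots,n\}$, let $y_I$ be the product of the elements $y_i$, $i\in I$, in increasing order.

\begin{lem}\label{coset}
If $I\neq J$, then $y_I^{-1}y_J\in Ky_1K$.
\end{lem}

\begin{proof}
Let $U$ be generated by all $y_i$ and all $x_{e_i+e_j}$ with $i\neq j$, and let $U_0=U\cap K$. By (R1) and (R2), the elements $x_{e_i+e_j}$ are central in $U$, and $[y_i,y_j]$ is a power of $x_{e_i+e_j}$. Thus $U_0$ is normal in $U$ with abelian quotient. In particular, $y_I^{-1}y_J$ is congruent modulo $U_0$ to a non-empty product of elements $y_j^{\pm1}$ with distinct indices.

Let $g$ be any such product. Suppose that it contains the factor $y_j^\delta$ and does not involve the index $i$. The element $k=x_{e_i-e_j}^t\in K$, with $t=\pm1$, commutes with $y_l$ for $l\neq j$. By (R3), it conjugates $y_j^\delta$ into $y_j^\delta y_i^{\pm1}U_0$.

Both exponents of $y_i$ can be achieved. In type $\mathtt B$ the exponent changes sign with $t$. In type $\mathtt C$ we have $y_i^{\pm2}=[x_{e_i-e_j},x_{e_i+e_j}]\in U_0$ by (R2), so the two cosets coincide. Hence
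\[
KgK=Kgy_iK=Kgy_i^{-1}K.
\]
So factors can be added to, or removed from, a non-empty product without changing its double coset. All such products therefore lie in $Ky_1K$.
\end{proof}

Fix a unitary representation of $G$ without non-zero invariant vectors. Let $\mathcal H^K$ be its space of $K$-invariant vectors, and let $A$ be the restriction of $Py_1$ to $\mathcal H^K$. By Lemma~\ref{coset}, the operator $Py_I^{-1}y_J$ restricts to $A$ whenever $I\neq J$. In particular, $A$ is a self-adjoint contraction. For $w\in\mathcal H^K$ and real numbers $t_I$ we obtain
\begin{equation}\label{gram}
\Big\|\sum_It_Iy_Iw\Big\|^2=\Big(\sum_It_I\Big)^2\langle Aw,w\rangle+\Big(\sum_It_I^2\Big)\langle(1-A)w,w\rangle .
\end{equation}

We will use the elementary estimates
\begin{equation}\label{mu}
\frac1{4n}\leqslant\mu_n\leqslant\frac1{25},
\end{equation}
which are checked in Section~\ref{replication}.

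\begin{lem}\label{angle}
We have $\langle Aw,w\rangle\leqslant\frac15\|w\|^2$ for all $w\in\mathcal H^K$.
\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,n\}$, let $R_J$ be the average of the elements $y_I$ over all $I$ disjoint from $J$. Put $R=R_\emptyset$ and $B=A+2^{-n}(1-A)$. Then $PRw=Bw$, and $\|Rw\|^2=\langle Bw,w\rangle$ by \eqref{gram}. Hence
\[
\|Rw-PRw\|^2=\langle B(1-B)w,w\rangle .
\]

For $\alpha\in\Phi$, let $J$ be the set of indices at which $\alpha$ has a negative coordinate. By (R1), $x_\alpha$ commutes with $y_l$ for $l\notin J$, and so it fixes $R_Jw$. Using \eqref{gram} again,
\[
\|x_\alpha Rw-Rw\|^2\leqslant4\|(R-R_J)w\|^2
=4\,\frac{2^{|J|}-1}{2^n}\,\langle(1-A)w,w\rangle .
\]
The size of $J$ is $0$, $1$ or $2$, for a proportion $\frac14$, $\frac12$ or $\frac14$ of the roots, respectively. So $2^{|J|}-1$ has mean $\frac54$. Since $1-B=(1-2^{-n})(1-A)$, applying \eqref{poincare} to the vector $Rw$ yields
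\[
\langle B(1-B)w,w\rangle\leqslant\theta\,\langle(1-B)w,w\rangle,
\qquad\theta=\frac5{\mu_n(2^n-1)} .
\]
By \eqref{mu}, $\theta\leqslant20n/(2^n-1)\leqslant200/1023<\frac15$.

As $B\leqslant1$, the spectrum of $B$ lies in $(-\infty,\theta]\cup\{1\}$. If it contained $1$, this isolated point would be an eigenvalue. An eigenvector $w$ would satisfy $Aw=w$, hence $\langle y_iw,w\rangle=\|w\|^2$ and $y_iw=w$ for all $i$. It would then be $G$-invariant, which is impossible. Thus $A\leqslant B\leqslant\theta$ as operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $v$ be a unit vector in our representation, and let $\varepsilon=\max_{s\in S}\|sv-v\|$. Suppose that $\varepsilon^2<\mu_n/2$, and put $w=Pv$. By \eqref{poincare} we have $\|v-w\|^2<\frac12$, and so $\|w\|^2>\frac12$.

Let $Q=\frac1n\sum_iy_i$. Then $\|v-Q^*v\|\leqslant\varepsilon$, and by \eqref{gram} and Lemma~\ref{angle},
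\[
\|Qw\|^2=\frac1n\|w\|^2+\Big(1-\frac1n\Big)\langle Aw,w\rangle\leqslant0.3\,\|w\|^2 .
\]
Therefore
\[
\|w\|^2=\langle v,Qw\rangle+\langle v-Q^*v,w\rangle\leqslant(\sqrt{0.3}+\varepsilon)\|w\| .
\]
By \eqref{mu} we have $\varepsilon^2<0.02$. Hence $\|w\|<\sqrt{0.3}+\sqrt{0.02}<0.7$, contradicting $\|w\|^2>\frac12$.
\end{proof}

\subsection{The remaining types}

Proposition~\ref{heis} gains a fixed amount from each Heisenberg pair, but it loses $9s^2$ in completing the square. In small rank there are too few pairs to cover this loss and still reach the bounds of \cite{KK}. The root systems left out of Corollary~\ref{cor} are
\[
\ty{A}{2},\dots,\ty{A}{12},\quad
\ty{B}{2},\dots,\ty{B}{9},\quad
\ty{C}{3},\dots,\ty{C}{9},\quad
\ty{D}{4},\dots,\ty{D}{9},
\]
together with $\ty{E}{6}$, $\ty{E}{7}$, $\ty{E}{8}$, $\ty{F}{4}$ and $\ty{G}{2}$. For these we know of no computer-free proof of the constants in \cite{KK}. Nor do we prove their rank-two inequalities for $\Adj$ alone, since our argument depends on $\Op$.

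\section{Replication}\label{replication}

No software is involved. We record the arithmetic that remains to be checked.

For $n=10$ and $n=11$, the estimates \eqref{mu} are immediate from $\mu_{10}=23/900$ and $\mu_{11}=3/110$. For $n\geqslant12$, the lower estimate says that $5n-46\geqslant n-1$. The upper one says that $4n^2-129n+1150\geqslant0$, and this quadratic has negative discriminant.

\begin{proof}[Proof of Corollary~\ref{cor}]
An irreducible root system of rank at least $10$ is of type $\mathtt A$, $\mathtt B$, $\mathtt C$ or $\mathtt D$, so we only have to compare the columns of Table~\ref{table}.

In type $\ty{A}{n-1}$ we need $\lambda_n\geqslant\frac12(n-2)$. For $n\geqslant12$ this is $5n-46\geqslant2n-4$, which holds once $n\geqslant14$.

For every $n\geqslant10$ we have $\lambda_n\geqslant0.28\,(n-2)$. This settles type $\ty{D}{n}$. Since $n(n-2)/(n-1)^2\geqslant80/81$, it also gives
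\[
\frac{\mu_n}2\geqslant\frac{0.138\,(n-1)}{n^2}\geqslant\frac{1.24}{n^2},
\]
which settles types $\ty{B}{n}$ and $\ty{C}{n}$.
\end{proof}

\end{document}
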